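\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{algorithm,algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Approximating the Graphic TSP in Linear Time\\ on All Graphs with Small Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic linear time approximation scheme for the traveling salesperson problem on every hyperfinite class of unweighted graphs. A class is hyperfinite if deleting an arbitrarily small fraction of the vertices breaks its graphs into components of bounded size. Approximation schemes were known for planar graphs and, through the graph minor structure theorem, for graphs that exclude a minor. Ours uses no topology, and covers all classes with strongly sublinear separators, including $1$-planar graphs and subgraphs of grids of any fixed dimension.

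The scheme follows from a theorem about arbitrary $n$-vertex graphs. If a set of $o(n)$ vertices is merged into one, then any tour of the merged graph can be turned into a tour of the original graph with the same additive error, up to $o(n)$. This holds although the two optima can differ by $\Omega(n)$. As a further consequence, the graphic TSP is as hard to approximate on expanders as it is on general graphs.
\end{abstract}

\section{Introduction}

A tour of a connected graph $G$ is a closed walk that visits all its vertices, and the {\sc GraphTSP} asks for a tour with the fewest edges. We denote this minimum by $\OPT(G)$, and write $n$ and $m$ for the numbers of vertices and edges. The problem is a special case of the {\sc MetricTSP}, for which the ratio $3/2$ of Christofides \cite{Chr} and Serdyukov \cite{Ser} was slightly improved by Karlin, Klein and Oveis Gharan \cite{KKO}. For the {\sc GraphTSP}, a sequence of papers \cite{GSS,MS,Mucha} led to the ratio $7/5$ of Seb\H{o} and Vygen \cite{SV}, which Gupta, Sohrabi and Tun\c{c}el \cite{GST} recently lowered to $89/64$. The problem is APX-hard \cite{PY}, and this raises the question of which graphs allow ratios close to $1$.

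One answer is regular graphs of large degree. Vishnoi \cite{Vishnoi} obtained the ratio $1+O(1/\sqrt{\log k})$ on $k$-regular graphs. Chiplunkar and Vishwanathan \cite{CV} obtained $1+O(1/\log k)$ in near linear time, and asked for extensions to larger classes. They pointed out that $n$ would then cease to be an adequate lower bound on the optimum. The error term for regular graphs has since been reduced by Feige, Ravi and Singh \cite{FRS} and by Christoph et al.\ \cite{CDG1,CDG2}.

A second answer comes from topology. Grigni, Koutsoupias and Papadimitriou \cite{GKP} gave a PTAS for planar graphs, and Klein \cite{Klein} gave one that runs in linear time. Klein's approach was extended to bounded genus by Demaine, Hajiaghayi and Mohar \cite{DHM}, and to graphs excluding a fixed minor by Demaine, Hajiaghayi and Kawarabayashi \cite{DHK}; see also \cite{BLW}. These later schemes allow edge weights as well. A third answer comes from geometry, with the schemes for Euclidean \cite{Arora,Mitchell} and doubling \cite{BGK} metrics.

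For problems such as maximum independent set, it has been known since Lipton and Tarjan \cite{LT} that small separators are all one needs; see Har-Peled and Quanrud \cite{HQ} for many more examples. The property used in the Lipton--Tarjan argument is the following one. We borrow its name from the theory of bounded degree graph limits \cite{Elek,HKNO}, but impose no bound on the degrees.

\begin{definition}
A class of simple graphs is \textit{hyperfinite} if for every $\delta>0$ there is a $K(\delta)$ such that every $n$-vertex graph in the class has a set of at most $\delta n$ vertices whose deletion leaves components with at most $K(\delta)$ vertices each.
\end{definition}

Every class that is closed under induced subgraphs and has balanced separators of size $O(n^{1-c})$, for some $c>0$, is hyperfinite \cite{LT}. This includes graphs excluding a minor \cite{AST}, graphs drawn with a bounded number of crossings per edge \cite{DEW}, subgraphs of $\mathbb{Z}^d$ and of intersection graphs of balls of bounded ply in $\mathbb{R}^d$ \cite{MTTV}, and all classes of polynomial expansion \cite{DN}. A class stays hyperfinite if we add $o(n)$ arbitrary edges, or $o(n)$ vertices with arbitrary neighborhoods, to its graphs. We prove that this property alone suffices for the {\sc GraphTSP}.

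\begin{theorem}\label{thm_scheme}
For every hyperfinite class $\mathcal{C}$ and every $\eps>0$, there is a deterministic algorithm which, given a connected graph $G\in\mathcal{C}$, outputs a tour of length at most $(1+\eps)\OPT(G)$ in time $O_{\mathcal{C},\eps}(m)$.
\end{theorem}

To our knowledge, no PTAS was known even for $1$-planar graphs or for subgraphs of $\mathbb{Z}^3$, and no linear time scheme was known for graphs excluding an arbitrary fixed minor. The restriction to unweighted graphs cannot simply be dropped. Any weighted instance can be made $1$-planar without changing its optimum, by replacing each edge with a long path in which all edges but one have weight zero.

We derive Theorem \ref{thm_scheme} from a statement about all graphs. For a nonempty vertex set $S$, not necessarily connected, let $G/S$ be obtained by merging $S$ into a single vertex.

\begin{theorem}\label{thm_main}
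For every $\eps\in(0,1/2]$ there are a $\delta=\eps^{O(1/\eps)}$ and a deterministic algorithm with the following guarantee. Given a connected graph $G$, a nonempty set $S$ of at most $\delta n$ vertices, and a tour $H$ of $G/S$, it outputs a tour of $G$ of length at most
\[\OPT(G)+\big(|H|-\OPT(G/S)\big)+\eps n.\]
It runs in time $O_\eps(m+|H|)$.
\end{theorem}

The graph $G/S$ consists of one independent instance for each component of $G-S$. So the theorem allows us to cut a graph along any small vertex set, and to treat each component by whichever method suits it. We record two more consequences. The first extends the use of path partitions in \cite{FRS}, which requires large degrees, to arbitrary graphs.

\begin{corollary}\label{cor_paths}
For every $\eps>0$ there is a $\gamma>0$ such that, given a connected graph $G$ and a partition of its vertices into at most $\gamma n$ paths, a tour of length at most $(1+\eps)\OPT(G)$ can be found in time $O_\eps(m)$.
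\end{corollary}

The second locates the hard instances. Call an $n$-vertex graph an \textit{expander} if every partition $(A,X,B)$ of its vertices with no edge between $A$ and $B$ satisfies $|X|\geq\min(|A|,|B|)/\log^3n$. Logarithms are to base $2$.

\begin{corollary}\label{cor_expanders}
If the {\sc GraphTSP} has a polynomial time $\alpha$-approximation algorithm on expanders, then for every $\eps>0$ it has a polynomial time $(\alpha+\eps)$-approximation algorithm on all graphs.
\end{corollary}

The obstacle to using separators for tours is parity. Suppose that $G$ consists of three long paths of equal length between two vertices, and that $S$ consists of these two vertices. Then $\OPT(G/S)$ is about $n$, while $\OPT(G)$ is about $4n/3$. Thus a tour of $G/S$ cannot in general be repaired cheaply, and the algorithm has to recognize when the optimum of $G$ pays for parity too. The schemes of \cite{Klein,DHM,DHK} deal with this by contracting a small fraction of the edges so that the treewidth becomes bounded. No such contraction exists in hyperfinite classes, as long subdivisions of cubic expanders show.

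Our main idea is that the effect of parity can always be confined to pieces with two terminals. We enlarge $S$ to a set $Z$, still small, such that every component of $G-Z$ touches at most two components of $G[Z]$. Such a component interacts with the rest of the graph through a single bit, and the best choice of all these bits is a minimum $T$-join. The graph on which this $T$-join is computed may have large treewidth, but that does no harm.

The construction of $Z$ starts from Baker's shifting of breadth-first layers \cite{Baker}, and the way we pay for $Z$ follows Klein \cite{Klein}. The resulting structure resembles a protrusion decomposition \cite{BFL}. The additional ingredient is a count of the components that cross a slab of consecutive layers. The total count can only fall as the slabs get thicker, so at some thickness it is nearly stationary, and at that scale the graph rarely branches.

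Section \ref{sec_alg} presents the algorithm and proves Theorem \ref{thm_main} from two subroutines. These are treated in Sections \ref{sec_analysis} and \ref{sec_join}. Section \ref{sec_appl} contains the proofs of Theorem \ref{thm_scheme} and of the corollaries.

\section{The Algorithm}\label{sec_alg}

In Sections \ref{sec_alg}--\ref{sec_join}, graphs are connected and may have parallel edges. For a multiset $F$ of edges, $\odd(F)$ is the set of vertices of odd degree in $F$. Given a vertex set $T$ of even size, we call $F$ a \textit{$T$-join} if $\odd(F)=T$. We call it a \textit{$T$-tour} if, in addition, it connects all the vertices. By Euler's theorem, tours correspond to $\emptyset$-tours. We use the result of Edmonds and Johnson \cite{EJ} that a minimum $T$-join can be found in polynomial time.

\begin{definition}
Let $Z$ be a nonempty vertex set. A \textit{hub} is a component of $G[Z]$, and a \textit{piece} is a component of $G-Z$. A piece is \textit{pendant} if it is adjacent to exactly one hub, and it is a \textit{link} if it is adjacent to exactly two.
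\end{definition}

Our first subroutine constructs $Z$. For an integer $t$, let the \textit{layer} $V_t$ be the set of vertices at distance $t$ from $S$; it is empty for $t<0$. For integers $a$ and $r\geq1$, the \textit{slab} $G(a,r)$ is the subgraph induced by $V_a\cup\dots\cup V_{a+r-1}$. A component of the slab is \textit{crossing} if it meets both $V_a$ and $V_{a+r-1}$. Let $\kappa(a,r)$ be the number of crossing components, and put
\[\Lambda(r)=\sum_{a\in\mathbb{Z}}\kappa(a,r).\]

\begin{algorithm}
\caption{{\sc Decompose}$(G,S,q,b)$}
\begin{algorithmic}[1]
\STATE Let $R=bq^q$. Choose $r\in\{b,bq,\dots,bq^{q-1}\}$ minimizing $\Lambda(r)-\Lambda(qr)$, and let $p=(q-1)r$.
\STATE Choose a residue class $A$ modulo $p$ that minimizes
\[\sum_{a\in A}\Big(|V(G(a,r))|+4qr\,\big(\kappa(a,r)+\kappa(a+p,r)-2\kappa(a,qr)\big)\Big).\]
\STATE Call the crossing components of the slabs $G(a,r)$, $a\in A$, the \textit{cores}. An \textit{anchor} is a core or a single vertex of $S$. Initialize $Z$ to the union of the anchors.
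\STATE Call the components of the slabs $G(a,qr)$, $a\in A$, the \textit{regions}. Let $h(W)$ be the number of anchors contained in the region $W$.
\FOR{each region $W$ with $h(W)\geq3$, or with $h(W)=2$ and more than $2qR$ vertices}
\STATE Connect the anchors of $W$ by $h(W)-1$ paths in $W$, each with at most $2qr$ vertices, and add these vertices to $Z$.
\ENDFOR
\STATE Return $Z$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm_decompose}
Let $S$ be a nonempty vertex set of $G$, let $q\geq2$ and $b\geq1$ be integers, and let $R=bq^q$. In time $O(Rm)$, {\sc Decompose} returns a set $Z\supseteq S$ such that
\begin{enumerate}
\item[(i)] $|Z|\leq 20n/q+9R|S|$;
\item[(ii)] every piece is either pendant, or a link with at most $2qR$ vertices;
\item[(iii)] at most $|S|+n/b$ pairs of hubs are joined by a link.
\end{enumerate}
\end{theorem}

Our second subroutine is needed only for the linear running time. For polynomial time, the algorithm of \cite{EJ} can take its place.

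\begin{theorem}\label{thm_join}
For every $\eps>0$ there is a deterministic algorithm which, given an unweighted graph with $m$ edges and a vertex set $T$ of even size, finds in time $O_\eps(m)$ a $T$-join with at most $\eps m$ more edges than a minimum one.
\end{theorem}

We now show how the decomposition is used. The same argument will be needed for $T$-joins in Section \ref{sec_join}, so we give it for both problems at once. An \textit{instance} is a pair $(G,T)$. A \textit{solution} means either a $T$-tour throughout, or a $T$-join throughout. The \textit{error} of a solution is its size minus the minimum size of a solution.

\begin{definition}
For a piece $D$, let $E_D$ be the set of edges with at least one end in $D$. A \textit{cover} of $D$ is a multiset $F$ of edges from $E_D$ with $\odd(F)\cap D=T\cap D$. In the case of $T$-tours we also require that $F$ connects every vertex of $D$ to $Z$. Let $c(D)$ be the minimum size of a cover. Given one cover for each piece, a hub $Y$ is \textit{balanced} if the number of edges of these covers incident with $Y$ has the parity of $|T\cap Y|$.
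\end{definition}

The sets $E_D$ are disjoint. Restricting a solution to them gives covers under which all hubs are balanced. The converse holds up to a small cost.

\begin{lemma}\label{lem_complete}
Given one cover for each piece such that all hubs are balanced, their union can be extended to a solution by adding at most $2|Z|$ edges, in linear time.
\end{lemma}

\begin{proof}
Take a spanning tree of each hub $Y$. Working from the leaves to the root, add one or two copies of each tree edge so that its lower end gets the correct degree parity. The root then has the correct parity too, because $Y$ is balanced. With $k$ hubs, this adds at most $2(|Z|-k)$ edges and produces a $T$-join. In the case of $T$-tours, every vertex is now connected to a hub, so there are at most $k$ components. As $G$ is connected, two copies each of at most $k-1$ further edges connect them.
\end{proof}

Every cover of $D$ has a number of edges into $Z$ of the same parity as $|T\cap D|$. Hence exchanging the cover of a pendant piece for another does not affect which hubs are balanced. The covers of a link fall into two \textit{types}, according to the parity of the number of edges into its first hub. Switching the type changes the status of both its hubs.

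Call an instance \textit{$S$-related} to $(G,T)$ if its graph is $G$ or $G/S$, and its set of odd vertices agrees with $T$ outside $S$. The next lemma says that a good solution of a related instance is already good on the pendant pieces.

\begin{lemma}\label{lem_pendant}
Let $Z\supseteq S$, and let $H$ be a solution with error $\eta$ of an instance that is $S$-related to $(G,T)$. Then the restriction $H_D$ of $H$ to $E_D$ is a cover of $D$ for every piece $D$, and
\[\sum_{D\text{ pendant}}\big(|H_D|-c(D)\big)\leq\eta+2|Z|.\]
\end{lemma}

\begin{proof}
Consider the image of $Z$ in the related instance. It has the same pieces, and these have the same covers. Merging $S$ can only merge hubs, so a piece that is pendant in $G$ is pendant there as well. Under the covers $H_D$, all hubs of the related instance are balanced. They remain so when we replace $H_D$ by a minimum cover for every piece $D$ that is pendant in $G$. By Lemma \ref{lem_complete}, the related instance therefore has a solution of size at most
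\[|H|-\sum_{D\text{ pendant}}\big(|H_D|-c(D)\big)+2|Z|.\]
This size is at least $|H|-\eta$.
\end{proof}

Suppose now that every piece is pendant or a link, and that $H$ is as in Lemma \ref{lem_pendant}. Choose \textit{tentative} covers as follows. For a pendant piece $D$, take $H_D$. For a link, compute a smallest cover of each type and take the smaller of the two. Let $\ell(D)\geq0$ be the difference between their sizes. Both types exist, and $\ell(D)\leq\min(|E_D|,|D|+1)$, since adding a path through $D$ between its two hubs switches the type of a cover.

The \textit{hub graph} $G'$ has the hubs as its vertices, and an edge of length $\ell(D)$ for each link $D$. It is connected, and its total length is at most $\min(m,2n)$. Let $T'$ be the set of hubs that are not balanced under the tentative covers. Among parallel edges of $G'$ we may keep only a shortest one, as this does not change the minimum length of a $T'$-join.

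\begin{lemma}\label{lem_reduce}
The hub graph has a $T'$-join. From a $T'$-join whose length exceeds the minimum by $\eta'$, we obtain in linear time a solution of $(G,T)$ with error at most $\eta+\eta'+4|Z|$.
\end{lemma}

\begin{proof}
Let $B$ be the total size of the tentative covers, and let $F$ be a minimum solution of $(G,T)$. All hubs are balanced under the restrictions of $F$. Hence the links on which $F$ does not have the tentative type form a $T'$-join. On each such link $D$, the solution $F$ uses at least $\ell(D)$ more edges than the tentative cover, and on the other links it uses at least as many. Writing $\tau$ for the minimum length of a $T'$-join, and applying Lemma \ref{lem_pendant} to the pendant pieces, we get
\[|F|\geq B+\tau-\eta-2|Z|.\]
Now take a $T'$-join of length $\tau+\eta'$, reduce its multiplicities modulo $2$, and switch each of its links to the smallest cover of the other type. All hubs become balanced. Lemma \ref{lem_complete} gives a solution of size at most $B+\tau+\eta'+2|Z|\leq|F|+\eta+\eta'+4|Z|$.
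\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main}}]
Let $q=\lceil120/\eps\rceil$, $b=1$, $R=q^q$ and $\delta=1/(qR)$, and run {\sc Decompose}. By Theorem \ref{thm_decompose}, $|Z|\leq29n/q$, and every link has at most $2qR$ vertices.

To find the two smallest covers of a link, shrink each of its hubs to a vertex, discard parallel edges, and search exhaustively. No edge is needed more than twice, so this takes time $O_\eps(m)$ over all links.

In the hub graph, contract the edges of length zero, and replace every other edge by a path with as many edges as its length. This gives an equivalent unweighted join problem with at most $2n$ edges. Theorem \ref{thm_join}, with parameter $2/q$, solves it with error at most $4n/q$. By Lemma \ref{lem_reduce} with $T=\emptyset$, we obtain a tour of $G$ with error at most
\[\big(|H|-\OPT(G/S)\big)+\frac{4n}{q}+\frac{116n}{q}\leq\big(|H|-\OPT(G/S)\big)+\eps n.\qedhere\]
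\end{proof}

\section{Analysis of {\sc Decompose}}\label{sec_analysis}

We call the slabs $G(a,r)$ with $a\in A$ the \textit{bands}, and the slabs $G(a,qr)$ with $a\in A$ the \textit{windows}. Since $qr=p+r\leq2p$, the window $G(a,qr)$ begins with the band $G(a,r)$, ends with the band $G(a+p,r)$, and meets no other band. Each vertex lies in at most two windows. We use two properties of the layers. Every edge joins equal or consecutive layers, and every vertex of $V_t$ with $t\geq1$ has a neighbor in $V_{t-1}$. Moving to such a neighbor will be called \textit{descending}.

We first check that the paths required by the algorithm exist.

\begin{lemma}\label{lem_paths}
If a region $W$ contains an anchor, then every vertex of $W$ is at distance less than $qr$ in $W$ from an anchor. Consequently its anchors can be connected by $h(W)-1$ paths in $W$ with at most $2qr$ vertices each.
\end{lemma}

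\begin{proof}
Let $W$ be a component of $G(a,qr)$. If $a\leq0$, then from any vertex of $W$ we can descend to $S$ within the window, in fewer than $qr$ steps.

Suppose $a\geq1$, so that the anchors of $W$ are cores. Every vertex of $V_{a+r-1}$ lies in a core, because we can descend from it to $V_a$. From a vertex in a higher layer of the window we can descend to $V_{a+r-1}$ in fewer than $qr$ steps. Finally, consider a vertex of $W$ in the band $G(a,r)$. If its component in this band missed $V_{a+r-1}$, that component would be all of $W$, and $W$ would contain no core. So the vertex itself lies in a core.

Now assign each vertex of $W$ to a nearest anchor. An edge of $W$ whose ends are assigned to different anchors yields a path with at most $2qr$ vertices between these anchors. Two anchors that overlap are joined by a one-vertex path. As $W$ is connected, these paths connect all its anchors, and we keep $h(W)-1$ of them that form a spanning tree on the anchors.
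\end{proof}

Next we bound the number of vertices used. This is where the choice of the scale $r$ matters.

\begin{lemma}\label{lem_size}
$|Z|\leq20n/q+9R|S|$.
\end{lemma}

\begin{proof}
Since $\kappa(a,r)\leq|V_a|$, all values of $\Lambda$ lie in $[0,n]$. The $q$ differences compared in the first step add up to $\Lambda(b)-\Lambda(R)\leq n$. Hence
\begin{equation}\label{eq_scale}
\Lambda(r)-\Lambda(qr)\leq n/q.
\end{equation}

For a region $W$, let $e(W)$ be the number of cores in $W$, reduced by $2$ if $W$ is a crossing component of its window. A crossing region contains a path across each of the two bands of its window, and so contains a core of each. Thus $e(W)\geq0$ for all $W$. The sum of $e(W)$ over the regions of $G(a,qr)$ is $\kappa(a,r)+\kappa(a+p,r)-2\kappa(a,qr)$. The quantity minimized in the second step is therefore $N+4qr\sum_We(W)$, where $N$ is the number of vertices in the bands. Averaging over the $p$ residue classes and using (\ref{eq_scale}), we get
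\begin{equation}\label{eq_offset}
N+4qr\sum_We(W)\leq\frac{rn+4qr\cdot2\big(\Lambda(r)-\Lambda(qr)\big)}{p}\leq\frac{9n}{q-1}\leq\frac{18n}{q}.
\end{equation}

The anchors contain at most $N+|S|$ vertices. For a region with $h(W)\geq3$ we have
\[h(W)-1\leq2\big(h(W)-2\big)\leq2\big(e(W)+|W\cap S|\big).\]
So these regions together add at most $4qr\big(\sum_We(W)+2|S|\big)$ vertices. A region with two anchors and more than $2qR$ vertices adds at most $2qr\leq2R<|W|/q$ vertices, and such regions together add at most $2n/q$. By (\ref{eq_offset}), the total is at most $20n/q+|S|+8R|S|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_decompose}}]
Part (i) is Lemma \ref{lem_size}. Let $Z_0$ be the union of the anchors, let $D$ be a piece, and let $D_0$ be the component of $G-Z_0$ that contains $D$. The layers met by $D_0$ form an interval $V_i,\dots,V_j$. Let $a$ be the largest element of $A$ with $a<i$, so that $a+p\geq i$. If $j\geq a+p+r-1$, then $D_0$ contains a path across the band $G(a+p,r)$. This path lies in a core, which is impossible. Hence $a<i\leq j<a+qr-1$. It follows that $D_0$ and all its neighbors lie in the window $G(a,qr)$, and therefore in a single region $W$.

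We claim that every hub adjacent to $D$ contains an anchor of $W$. Let $v\in Z$ be a neighbor of $D$. If $v\in Z_0$, then $v$ lies in an anchor of $W$. Otherwise $v\in D_0$, and $v$ lies on one of the added paths. Follow this path from $v$ until it first meets $Z_0$. We stay in the hub of $v$ and arrive at a neighbor of $D_0$, which lies in an anchor of $W$. This proves the claim.

As $G$ is connected, $D$ is adjacent to some hub. If $h(W)=1$, or if the algorithm connected the anchors of $W$, then $D$ is pendant. In the remaining case $h(W)=2$ and $|W|\leq2qR$. This gives (ii).

The same argument shows that a pair of hubs joined by a link is determined by a region with exactly two anchors. Each anchor lies in at most two regions, so there are at most as many such regions as there are anchors. The cores are disjoint and have at least $r\geq b$ vertices each. So there are at most $|S|+n/b$ anchors, which gives (iii).

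For any thickness $r'$, each vertex lies in $r'$ slabs, so all the numbers $\kappa(a,r')$ can be computed in time $O(r'm)$. Summing over $r'=b,bq,\dots,R$ gives $O(Rm)$. The paths are found by one breadth-first search in each region.
\end{proof}

\section{A Linear Time Algorithm for $T$-joins}\label{sec_join}

In this section we prove Theorem \ref{thm_join}. A fast matching algorithm gives a nearly optimal join that has the wrong parity at a few vertices. We take these vertices as the set $S$. The hub graph is then much smaller than the input, and we recurse on it.

We use the theorem of Duan and Pettie \cite{DP}: in a graph with $m$ weighted edges, a matching with at least $1-\zeta$ times the maximum weight can be found deterministically in time $O(m\zeta^{-1}\log\zeta^{-1})$. The reduction to matching below is a standard one.

\begin{lemma}\label{lem_defects}
Given an instance $(G,T)$ and integers $q,M\geq2$, one can find in time $O(q^2M^2m)$ an edge set $J$ such that $|\odd(J)\triangle T|\leq4m/M$, and $J$ has error at most $m/q$ as an $\odd(J)$-join.
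\end{lemma}

\begin{proof}
Replace each vertex $v$ of degree $d$ by a path on $d$ copies of $v$, and attach each original edge at $v$ to its own copy. If $v\in T$, mark the first copy. The resulting graph has $2m$ vertices, at most $3m$ edges, and maximum degree at most $3$.

We build a graph $Q$ from it. For each edge, create one node at each of its ends and join the two nodes. At each copy, add one further node if this is necessary to make the number of nodes there odd for marked copies and even for the others. Then join all nodes at the same copy to each other. The graph $Q$ has $N\leq8m$ nodes and $O(m)$ edges. Give weight $M-1$ to the edges that represent original edges of $G$, and weight $M$ to all others.

A matching of $Q$ that exposes $x$ nodes and uses the set $J$ of original edges has weight $MN/2-Mx/2-|J|$. If it exposes no node at the copies of $v$, then $v\notin\odd(J)\triangle T$. Thus $x\geq|\odd(J)\triangle T|$. Conversely, every edge set $J$ of $G$ arises from a matching with $x=|\odd(J)\triangle T|$. To see this, choose the edges on the path of each $v$ so that an even number of nodes remains at every copy but the last, and match the remaining nodes within the copies as far as possible.

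The maximum weight is at most $4Mm$. So the algorithm of \cite{DP} with $\zeta=1/(4qM)$ yields a set $J$ that minimizes
\[|J|+\frac{M}{2}\,|\odd(J)\triangle T|\]
up to an additive term $m/q$. Comparing $J$ with a minimum $T$-join gives $\frac M2|\odd(J)\triangle T|\leq2m$. Comparing it with a minimum $\odd(J)$-join gives the bound on the error.
\end{proof}

\begin{lemma}\label{lem_level}
Let $q\geq2$ and $u=q^q$. Given an instance with $m$ edges, in time $u^{O(1)}m$ one can either find a $T$-join with error at most $m/q$, or construct an unweighted instance with $m_1$ edges such that
\[um_1\leq(1+3/q)\,m.\]
In the second case, a solution of the new instance with error $\eta_1$ yields, in time $O(m)$, a $T$-join of $G$ with error at most $200m/q+u\eta_1$.
\end{lemma}

\begin{proof}
Let $b=qu$, $R=bq^q$ and $M=4qR$. Find $J$ by Lemma \ref{lem_defects}, and let $S=\odd(J)\triangle T$, so that $|S|\leq m/(qR)$. If $S$ is empty, return $J$. Otherwise $J$ is a solution, with error at most $m/q$, of the $S$-related instance $(G,\odd(J))$. Run {\sc Decompose}$(G,S,q,b)$. Since $n\leq2m$, Theorem \ref{thm_decompose} gives $|Z|\leq49m/q$.

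A smallest cover of a given type is a minimum join in the graph formed by the link and its two shrunken hubs. This graph has at most $2qR+2$ vertices. So all these covers are found by \cite{EJ} in total time $u^{O(1)}m$.

After parallel edges are discarded, the hub graph has at most $|S|+n/b\leq3m/(qu)$ edges, and total length at most $m$. Replace each edge of length $\ell$ by a path with $\lfloor\ell/u\rfloor+1$ edges. Together with $T'$, this is the new instance. The number of edges of such a path, multiplied by $u$, lies between $\ell$ and $\ell+u$. Hence $um_1\leq m+3m/q$. For the same reason, a solution with error $\eta_1$ gives a $T'$-join of the hub graph whose length exceeds the minimum by at most $u\eta_1+3m/q$. By Lemma \ref{lem_reduce}, the final error is at most
\[\frac{m}{q}+\Big(u\eta_1+\frac{3m}{q}\Big)+\frac{196m}{q}.\qedhere\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_join}}]
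Fix an integer $t\geq3$ with $1000/(t-1)\leq\eps$. Apply Lemma \ref{lem_level} repeatedly, using $q_i=(t+i)^2$ and $u_i=q_i^{q_i}$ at level $i=0,1,\dots$. Stop when a join is returned or the instance has no edges. Let $m_i$ be the number of edges at level $i$, and let $U_i=\prod_{j<i}u_j$. Since $\sum_i1/q_i\leq1/(t-1)\leq1/2$, we have
\[U_im_i\leq m\prod_{j<i}(1+3/q_j)\leq e^{3/2}m\leq5m.\]
In particular the recursion ends. The total error is at most
\[\sum_i\frac{200\,U_im_i}{q_i}\leq\frac{1000m}{t-1}\leq\eps m.\]
For an absolute constant $C$, the total time is $O\big(\sum_iu_i^Cm_i\big)=O\big(m\sum_iu_i^C/U_i\big)$. For fixed $t$ we have $\log u_i=\Theta(i^2\log i)$ and $\log U_i=\Theta(i^3\log i)$ as $i\to\infty$. So the series converges, and its sum depends only on $\eps$.
\end{proof}

\section{Hyperfinite Graphs, Path Partitions and Expanders}\label{sec_appl}

Throughout this section $n\geq2$, so that $\OPT(G)\geq n$, and we may assume $\eps\leq1/2$. For a component $D$ of $G-S$, let $D^+$ be the subgraph of $G/S$ induced by $D$ and the merged vertex, with parallel edges discarded. The graphs $D^+$ share only the merged vertex. So tours of these graphs combine into a tour of $G/S$, and
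\begin{equation}\label{eq_sum}
\OPT(G/S)=\sum_D\OPT(D^+).
\end{equation}

For Theorem \ref{thm_scheme} it remains to find the set $S$. We first reduce to bounded degree, and then use the greedy partitioning familiar from \cite{HKNO}.

\begin{lemma}\label{lem_find}
For every hyperfinite class $\mathcal{C}$ and every $\delta\in(0,1)$ there is a $K$ such that, given $G\in\mathcal{C}$, one can find in time $O_{\mathcal{C},\delta}(n+m)$ a set $S$ of at most $\delta n$ vertices for which all components of $G-S$ have at most $K$ vertices.
\end{lemma}

\begin{proof}
Let $K_1=K(\delta/8)$, $\Delta=\lceil4K_1/\delta\rceil$, $\delta_2=\delta^2/(32\Delta)$ and $K=K(\delta_2)$. Let $S_1$ and $S_2$ be the sets provided by hyperfiniteness for $\delta/8$ and $\delta_2$. They are used only in the analysis.

Greedily select a maximal edge set $F$ in which all degrees are at most $\Delta$, and let $X$ be the set of vertices of degree exactly $\Delta$ in $F$. At most $\Delta|S_1|$ edges of $F$ meet $S_1$, and at most $K_1n/2$ do not. Therefore
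\[|X|\leq\frac{2|F|}{\Delta}\leq2|S_1|+\frac{K_1n}{\Delta}\leq\frac{\delta n}{2}.\]
By maximality, every edge of $G-X$ belongs to $F$. So $G-X$ has maximum degree less than $\Delta$.

Put $X$ into $S$ and continue with $G-X$. As long as the current graph has a connected set $C$ with at most $K$ vertices and at most $\delta|C|/4$ neighbors, put these neighbors into $S$, and remove them and $C$ from the graph. This adds at most $\delta n/4$ vertices to $S$. Each vertex belongs or is adjacent to a bounded number of candidate sets $C$. So a list of the eligible sets can be maintained in linear total time.

Let $U$ be the set of vertices left at the end, and put it into $S$ as well. Each component $C$ of $G[U]-S_2$ has at most $K$ vertices, and hence more than $\delta|C|/4$ neighbors in $S_2\cap U$. Each vertex of $S_2\cap U$ is adjacent to fewer than $\Delta$ of these components. Thus $|U|\leq|S_2|+4\Delta|S_2|/\delta\leq\delta n/4$, and $|S|\leq\delta n$. The components of $G-S$ are the removed sets $C$.
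\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_scheme}}]
Take $\delta$ from Theorem \ref{thm_main}, and find $S$ by Lemma \ref{lem_find}. If $S$ is empty, then $n\leq K$ and we solve the instance exhaustively. Otherwise each graph $D^+$ has at most $K+1$ vertices, and we solve these exhaustively. By (\ref{eq_sum}) this gives an optimal tour of $G/S$. Theorem \ref{thm_main} turns it into a tour of $G$ of length at most $\OPT(G)+\eps n$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor_paths}}]
Take $\delta$ from Theorem \ref{thm_main} for $\eps/2$, and let $\gamma=\min(\delta/2,\eps/4)$. Let $S$ be the set of ends of the paths. The paths form a tour of $G/S$ with at most $n$ edges, while $\OPT(G/S)\geq n-|S|$. So this tour has error at most $|S|\leq\eps n/2$, and Theorem \ref{thm_main} applies.
\end{proof}

For the last proof we use the following result of Feige, Hajiaghayi and Lee \cite{FHL}. In an $N$-vertex graph one can find, in polynomial time, a partition $(A,X,B)$ with no edge between $A$ and $B$ whose \textit{sparsity} $|X|/(|A\cup X|\,|B\cup X|)$ is within a factor $O(\sqrt{\log N})$ of the minimum.

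\begin{proof}[\textbf{Proof of Corollary \ref{cor_expanders}}]
Take $\delta$ from Theorem \ref{thm_main}, and start with $S=\emptyset$. Apply the algorithm of \cite{FHL} to a component of $G-S$ with $N\geq2$ vertices, and name the parts so that $|A|\leq|B|$. If $0<|X|\leq\delta|A|/(2\log^2N)$, add $X$ to $S$ and recurse on the new components. Otherwise leave the component as it is.

Charge each added set $X$ equally to the vertices of $A$. Whenever a vertex is charged, the size of its component at least halves. Its total charge is therefore at most $\frac{\delta}{2}\sum_{j\geq1}j^{-2}<\delta$. Thus $|S|\leq\delta n$.

Let $D$ be a final component with $N$ vertices, and suppose that $D^+$ is not an expander. Deleting the merged vertex from a violating partition gives a partition of $D$ with sparsity $O(1/(N\log^3N))$. The partition found by the algorithm then satisfies $|X|=O(|A\cup X|/\log^{5/2}N)$. If $N$ exceeds a constant depending on $\delta$, the component would have been split. So every $D^+$ is an expander or has bounded size. If $S$ is empty, the same holds for $G$ itself and we are done.

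Otherwise, solve the bounded instances exactly, and the others by the given algorithm. By (\ref{eq_sum}), we obtain a tour of $G/S$ with error at most $(\alpha-1)\OPT(G/S)\leq(\alpha-1)\OPT(G)$. Theorem \ref{thm_main} gives a tour of $G$ of length at most $\alpha\,\OPT(G)+\eps n$.
\end{proof}

\section{Concluding Remarks}

Section \ref{sec_alg} was written for $T$-tours, so Theorems \ref{thm_scheme} and \ref{thm_main} hold for these as well, and in particular for the path version of the {\sc GraphTSP}. Lemma \ref{lem_find} uses hyperfiniteness at only two values of the parameter. Hence, for fixed $\eps$, the scheme tolerates the addition of a small constant fraction of arbitrary vertices and edges, without being told which ones they are.

Our results do not improve the approximation ratio on general graphs, although Corollary \ref{cor_expanders} shows that it is enough to do so on expanders. The dependence of our running time on $\eps$ is poor. Since $\delta=\eps^{O(1/\eps)}$, it is doubly exponential even for classes with polynomial $K(\delta)$. It would be interesting to know whether Theorem \ref{thm_main} holds with $\delta$ polynomial in $\eps$. Another question is whether it has an analogue for unweighted directed graphs, where the bit carried by a link would be replaced by an integer flow.

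\begin{thebibliography}{99}
\small
\bibitem{AST} N. Alon, P. Seymour and R. Thomas. A separator theorem for nonplanar graphs. \textit{J. Amer. Math. Soc.} 3, 1990.
\bibitem{Arora} S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \textit{J. ACM} 45, 1998.
\bibitem{Baker} B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \textit{J. ACM} 41, 1994.
\bibitem{BGK} Y. Bartal, L.-A. Gottlieb and R. Krauthgamer. The traveling salesman problem: low-dimensionality implies a polynomial time approximation scheme. \textit{SIAM J. Comput.} 45, 2016.
\bibitem{BFL} H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh and D. M. Thilikos. (Meta) kernelization. \textit{J. ACM} 63, 2016.
\bibitem{BLW} G. Borradaile, H. Le and C. Wulff-Nilsen. Minor-free graphs have light spanners. \textit{FOCS}, 2017.
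\bibitem{CV} A. Chiplunkar and S. Vishwanathan. Approximating the regular graphic TSP in near linear time. arXiv:1404.2396, 2014.
\bibitem{Chr} N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.
\bibitem{CDG1} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel and A. M\"uyesser. Cycle-factors of regular graphs via entropy. \textit{FOCS}, 2025. arXiv:2507.19417.
\bibitem{CDG2} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel and A. M\"uyesser. New bounds for linear arboricity and related problems. arXiv:2507.20500, 2025.
\bibitem{DHK} E. D. Demaine, M. Hajiaghayi and K. Kawarabayashi. Contraction decomposition in $H$-minor-free graphs and algorithmic applications. \textit{STOC}, 2011.
\bibitem{DHM} E. D. Demaine, M. Hajiaghayi and B. Mohar. Approximation algorithms via contraction decomposition. \textit{Combinatorica} 30, 2010.
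\bibitem{DP} R. Duan and S. Pettie. Linear-time approximation for maximum weight matching. \textit{J. ACM} 61, 2014.
\bibitem{DEW} V. Dujmovi\'c, D. Eppstein and D. R. Wood. Structure of graphs with locally restricted crossings. \textit{SIAM J. Discrete Math.} 31, 2017.
\bibitem{DN} Z. Dvo\v{r}\'ak and S. Norin. Strongly sublinear separators and polynomial expansion. \textit{SIAM J. Discrete Math.} 30, 2016.
\bibitem{EJ} J. Edmonds and E. L. Johnson. Matching, Euler tours and the Chinese postman. \textit{Math. Program.} 5, 1973.
\bibitem{Elek} G. Elek. The combinatorial cost. \textit{Enseign. Math.} 53, 2007.
\bibitem{FHL} U. Feige, M. Hajiaghayi and J. R. Lee. Improved approximation algorithms for minimum weight vertex separators. \textit{SIAM J. Comput.} 38, 2008.
\bibitem{FRS} U. Feige, R. Ravi and M. Singh. Short tours through large linear forests. \textit{IPCO}, 2014.
\bibitem{GKP} M. Grigni, E. Koutsoupias and C. Papadimitriou. An approximation scheme for planar graph TSP. \textit{FOCS}, 1995.
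\bibitem{GST} S. Gupta, M. Sohrabi and L. Tun\c{c}el. Approximating graphic TSP by $b$-matchings. arXiv:2611.13585, 2026.
\bibitem{HQ} S. Har-Peled and K. Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. \textit{SIAM J. Comput.} 46, 2017.
\bibitem{HKNO} A. Hassidim, J. A. Kelner, H. N. Nguyen and K. Onak. Local graph partitions for approximation and testing. \textit{FOCS}, 2009.
\bibitem{KKO} A. R. Karlin, N. Klein and S. Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. \textit{STOC}, 2021.
\bibitem{Klein} P. N. Klein. A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights. \textit{SIAM J. Comput.} 37, 2008.
\bibitem{LT} R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. \textit{SIAM J. Comput.} 9, 1980.
\bibitem{MTTV} G. L. Miller, S.-H. Teng, W. Thurston and S. A. Vavasis. Separators for sphere-packings and nearest neighbor graphs. \textit{J. AC M} 44, 1997.
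\bibitem{Mitchell} J. S. B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions. \textit{SIAM J. Comput.} 28, 1999.
\bibitem{MS} T. M\"omke and O. Svensson. Approximating graphic TSP by matchings. \textit{FOCS}, 2011.
\bibitem{Mucha} M. Mucha. $13/9$-approximation for graphic TSP. \textit{STACS}, 2012.
\bibitem{GSS} S. Oveis Gharan, A. Saberi and M. Singh. A randomized rounding approach to the traveling salesman problem. \textit{FOCS}, 2011.
\bibitem{PY} C. H. Papadimitriou and M. Yannakakis. The traveling salesman problem with distances one and two. \textit{Math. Oper. Res.} 18, 1993.
\bibitem{SV} A. Seb\H{o} and J. Vygen. Shorter tours by nicer ears. \textit{Combinatorica} 34, 2014.
\bibitem{Ser} A. I. Serdyukov. On some extremal walks in graphs (in Russian). \textit{Upravlyaemye Sistemy} 17, 1978.
\bibitem{Vishnoi} N. K. Vishnoi. A permanent approach to the traveling salesman problem. \textit{FOCS}, 2012.
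\end{thebibliography}

\end{document}
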